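\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Peeling potatoes with shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr proved that a largest convex subset of a simple polygon $P$ with $n$ vertices can be $(1-\eps)$-approximated in randomized near-linear time. We give a short, elementary proof of their theorem with a slightly better bound: for error probability $\delta$, the running time is $O(n(\eps^{-3}\log n+\eps^{-4})\log(1/\delta))$.

The new observation is that one random point of an optimal solution, together with the first segment of its shortest path to a fixed vertex of $P$, suffices to locate that solution with constant probability. As a result, no bound on the probability that two random points see each other is needed.
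\end{abstract}

\section{Introduction}

Given a simple polygon $P$ with $n$ vertices, the \DEF{potato peeling problem} asks for a convex subset of $P$ whose area is
\[
    A^* ~:=~ \max\{\area(K)\mid K\subseteq P,\ K\text{ convex}\}.
\]
The question goes back to Goodman~\cite{Goodman}, who also proved that the maximum exists. It can be solved exactly in $O(n^7)$ time (Chang and Yap~\cite{CY}) and within a constant factor in $O(n\log n)$ time (Hall-Holt et al.~\cite{HKKMS}). The main theorem of Cabello et al.~\cite{CCKSV} says that, for all $\eps,\delta\in(0,1)$, a convex polygon in $P$ of area at least $(1-\eps)A^*$ can be found with probability at least $1-\delta$ in time
\[
    O\bigl(n(\log^2 n+\eps^{-3}\log n+\eps^{-4})\log(1/\delta)\bigr).
\]
Here we give a simpler proof of this theorem, and remove the term $\log^2 n$ along the way; see Theorem~\ref{thm:main}.

\paragraph{Overview of the approach.}
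We keep the two-stage plan of~\cite{CCKSV}: produce $O(n)$ boxes, one of which is likely to contain an optimal solution $K$ and to have area $O(A^*)$, and then search a small random sample in each box.

The difficulty lies in the first stage. In~\cite{CCKSV} there is one box for each mutually visible \emph{pair} in a random sample of $P$. The size of the sample is set using the approximation algorithm of~\cite{HKKMS}, the pairs are listed by the output-sensitive algorithm of Ben-Moshe et al.~\cite{BHKM}, and their number is controlled by a theorem of Balko et al.~\cite{BJVW} that has a long proof. We use none of these three results. Instead we argue as follows.
\begin{itemize}
    \item Each box comes from a \emph{single} random point $a$, so there are no pairs to count or to list. The first segment of the shortest path from $a$ to a fixed vertex gives the direction and the length of the box.
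    \item The width of the box comes from a guess for $A^*$. When $P$ has unit area, the $i$th point uses the guess $4/i$. About $1/A^*$ points then receive a good guess, and this is as many as it takes to hit $K$.
\end{itemize}
For the second stage we give direct proofs, so the estimates of Groemer and of R\'enyi and Sulanke quoted in~\cite{CCKSV} are not needed either.

\paragraph{Other related work.}
The closest predecessors of our first stage are the visibility bounds in~\cite{CCKSV,BJVW}. Both exploit that crossing lines of sight enclose triangles of area at most $A^*$, and so do we. Balko et al.\ decompose $P$ by link distance from a segment, and give each point three trapezoids of total area $O(A^*)$ that together account for all visible pairs. Our task is easier, since we only have to handle a constant fraction of the points of one convex set. The funnel that we use for it is due to Lee and Preparata~\cite{LP}.

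The second stage is assembled from known ideas. The two sample sizes, with the smaller sample reserved for an extreme vertex, are from~\cite{CCKSV}. Lemma~\ref{le:position} is known: see Valtr~\cite{Valtr} for the exact probability of convex position, and Ambrus and B\'ar\'any~\cite{AB} for the union bound over convex chains. Lemma~\ref{le:missed} uses Efron's symmetry argument~\cite{Efron}. The angular sweep in Lemma~\ref{le:phi} is folklore; see~\cite{Chi} for a recent use.

\paragraph{Roadmap.}
Section~\ref{sec:convex} treats the search inside one box. Section~\ref{sec:probability} constructs the boxes and contains the new geometric argument. Section~\ref{sec:algorithm} puts the two together.

\paragraph{Assumptions.}
As in~\cite{CCKSV}, arithmetic on reals and drawing a uniform number from $[0,1]$ take constant time. Random points are uniform and independent, events of probability zero are ignored, and $\log(1/\delta)$ in a time bound is taken to be at least $1$. The polygon $P$ is a closed set. We use three standard facts about it.
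\begin{itemize}
    \item[(F1)] Any two points of $P$ are joined by a unique shortest path in $P$. This path is polygonal and turns only at vertices of $P$~\cite{LP}.
    \item[(F2)] For a vertex $o$, one can partition $P$ in $O(n\log n)$ time into $O(n)$ triangles, each labelled with a vertex of $P$, such that the first segment of the shortest path to $o$ from any interior point of a triangle ends at its label. This is the \DEF{shortest path map} of $o$~\cite{GHLST}.
    \item[(F3)] After $O(n\log n)$ preprocessing, point location and ray shooting decide in $O(\log n)$ time whether a given segment lies in $P$~\cite{rayshooting}.
\end{itemize}

\section{About convexity}
\label{sec:convex}

This section shows how to approximate a convex body in $P$ once a rectangle around it is known.

\subsection{Inner approximation from a sample in a rectangle}

We first bound how many points of a sample can be in convex position, and then convert this into a bound on the area that the sample misses.

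\begin{lemma}
\label{le:position}
Among $N$ random points in a rectangle, the largest subset in convex position has expected size at most $56N^{1/3}$.
\end{lemma}
\begin{proof}
Take the axes parallel to the sides, and put $k:=\lceil 6N^{1/3}\rceil$. Call a set of points a \emph{chain} if, from left to right, both the $y$-coordinates and the slopes between consecutive points are monotone.

For $k$ random points, the sorted $x$-coordinates, the sorted $y$-coordinates and the permutation that matches them are independent. The permutation is monotone with probability $2/k!$. In that case the $k-1$ slopes are in uniformly random order, because the gaps between sorted uniform numbers are exchangeable. Hence some $k$ of the $N$ points form a chain with probability at most
\[
    \binom Nk\cdot\frac{2}{k!}\cdot\frac{2}{(k-1)!}
    ~\le~ \frac{4k\,N^k}{(k!)^3}
    ~\le~ 4k\left(\frac{e^3N}{k^3}\right)^{k}
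    ~\le~ \frac{4k}{8^{k}}.
\]
A set in convex position is a union of four chains, delimited by its extreme points in the axis directions. So it has fewer than $4k$ points unless some $k$ points form a chain. Since $N\le k^3\le 8^k$, the expected size is at most $4k+N\cdot 4k/8^k\le 8k\le 56N^{1/3}$.
\end{proof}

\begin{lemma}
\label{le:missed}
Let $K$ be a convex body in a rectangle $\Gamma$, and let $S$ and $R$ consist of $m^2$ and $m^3$ random points of $\Gamma$. Let $s$ be the lowest point of $S\cap K$, let $K^+$ be the part of $K$ not lower than $s$, and let $K':=\conv(\{s\}\cup(R\cap K^+))$. If $S\cap K=\emptyset$, let $K^+=K'=\emptyset$. Then
\[
    \EE[\area(K\setminus K')] ~\le~ \frac{57}{m^2}\cdot\area(\Gamma).
\]
\end{lemma}
\begin{proof}
Draw one more random point $p\in\Gamma$. The claim is that $\Pr[p\in K\setminus K']\le 57/m^2$.

If $p\in K\setminus K^+$, then $p$ is the lowest point of $(S\cup\{p\})\cap K$. By symmetry, this has probability at most $1/(m^2+1)$.

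Now fix $S$, and with it $K^+$. If $p\in K^+\setminus K'$, then $p$ is a vertex of the convex hull of $(R\cup\{p\})\cap K^+$. All $N=m^3+1$ points of $R\cup\{p\}$ are equally likely to be vertices of this hull. By Lemma~\ref{le:position}, the probability for $p$ is at most $56N^{1/3}/N\le 56/m^2$.
\end{proof}

\subsection{Largest convex polygon on a sample}

Let $X$ be a finite point set such that no segment spanned by $X$ is horizontal and no two are parallel or collinear. Random samples have this property. For $S\subseteq X$, let $\varphi(X,S)$ be a convex polygon of largest area among those that lie in $P$, have all their vertices in $X$, and have their lowest vertex in $S$. If there is no such polygon, let $\varphi(X,S)=\emptyset$.

\begin{lemma}
\label{le:phi}
After the preprocessing in \textup{(F3)}, we can find $\varphi(X,S)$ in time
\[
    O\bigl(|X|^2(\log n+\log|X|+|S|)\bigr).
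\]
\end{lemma}
\begin{proof}
For all distinct $p,q\in X$ with $pq\subseteq P$, create an arc $(p,q)$ of weight $\frac12\det(p,q)$. Sort the arcs by direction, measured as an angle in $(0,2\pi)$. Call a walk \emph{sorted} if the directions of its arcs increase.

The counterclockwise boundary of a convex polygon in $P$ with vertices in $X$, started at its lowest vertex, is a sorted closed walk. Conversely, follow a sorted closed walk cyclically from any of its arcs. The signed distance from the line of that arc first increases and then decreases, so the walk stays weakly to the left of that line. Thus, if it has more than two arcs, it goes once counterclockwise around a convex polygon. It starts at the lowest vertex, as the ascending arcs come first, and its weight is the area, by the shoelace formula. The polygon lies in $P$ because its boundary does and $P$ has no holes. Closed walks with at most two arcs have weight $0$.

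It remains to find, for each $s\in S$, a heaviest sorted walk from $s$ to $s$. Set $D[s]:=0$ and $D[q]:=-\infty$ for $q\ne s$. Then, for each arc $(p,q)$ in sorted order, set
\[
    D[q] ~:=~ \max\bigl\{D[q],\ D[p]+\tfrac12\det(p,q)\bigr\}.
\]
By induction, $D[q]$ is the largest weight of a sorted walk from $s$ to $q$ that uses only the arcs processed so far. The walk itself is recovered by storing with each arc $(p,q)$, when it is processed, the arc that last improved $D[p]$. This takes $O(|X|^2)$ time for each $s$.
\end{proof}

\section{Probability for containment}
\label{sec:probability}

In this section we attach a rectangle to each point of $P$, and bound from below the probability that the rectangle of a random point contains an optimal solution.

Fix a vertex $o$ of $P$. For an interior point $a$ of $P$, let $\sigma(a)$ be the shortest path from $a$ to $o$. Let $v(a)$ be the vertex of $P$ where its first segment ends, and put $u(a):=v(a)-a$.

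\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
    \fill[gray!25] (0,0)--(4,0)--(2.353,1.647)--cycle;
    \draw (0,0)--(4,0);
    \draw[dashed] (1.4,0.98)--(2.353,1.647)--(2.8,1.2);
    \draw[thick] (0,0)--(1.4,0.98)--(2,1.9)--(2.3,3);
    \draw[thick] (4,0)--(2.8,1.2)--(2.3,3)--(1.3,3.4);
    \foreach \x/\y in {0/0,4/0,2.353/1.647,1.4/0.98,2.8/1.2,2.3/3,1.3/3.4}
        \fill (\x,\y) circle (1.3pt);
    \node[left] at (0,0) {$a$};
    \node[right] at (4,0) {$b$};
    \node[above] at (2.33,1.67) {$c$};
    \node[above left] at (1.4,0.98) {$v(a)$};
    \node[above right] at (2.8,1.2) {$v(b)$};
    \node[right] at (2.3,3) {$z$};
    \node[left] at (1.3,3.4) {$o$};
\end{tikzpicture}
\caption{The two shortest paths and the triangle in Lemma~\ref{le:triangle}.}
\label{fig:funnel}
\end{figure}

\begin{lemma}
\label{le:triangle}
Let $a\ne b$ be interior points of $P$ such that $ab\subseteq P$ and neither $u(a)$ nor $u(b)$ is parallel to $ab$. Then the ray from $a$ through $v(a)$ meets the ray from $b$ through $v(b)$ in a point $c$, and
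\begin{itemize}
    \item[\textup{(i)}] the triangle $abc$ lies in $P$;
    \item[\textup{(ii)}] $v(a)$ lies on the side $ac$, or $v(b)$ lies on the side $bc$.
\end{itemize}
\end{lemma}
\begin{proof}
By uniqueness, two shortest paths with two common points coincide between them. So $\sigma(a)$ meets $ab$ only in $a$, and $\sigma(b)$ meets $ab$ only in $b$. Let $z$ be the first point of $\sigma(a)$ on $\sigma(b)$. The two paths up to $z$ and the segment $ab$ bound a simple polygon $F$, which lies in $P$ because $P$ has no holes. See Figure~\ref{fig:funnel}.

Every vertex of $F$ other than $a,b,z$ is reflex, since otherwise one of the paths could be shortened inside $F$. Let $\alpha,\beta,\gamma$ be the interior angles at $a,b,z$, and let $\tau\ge 0$ be the total amount by which the remaining angles exceed $\pi$. The formula for the angle sum of a polygon gives
\[
    \alpha+\beta+\gamma+\tau ~=~ \pi .
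\]
In particular $\alpha+\beta<\pi$, so the rays meet.

Draw $ab$ horizontally, with $a$ on the left and $F$ locally above $ab$. Up to $z$, the path from $a$ starts in direction $\alpha$ and turns only left, while the path from $b$ starts in direction $\pi-\beta$ and turns only right. Each turns by at most $\tau<\pi-\beta-\alpha$ in total, so all their directions lie in $[\alpha,\pi-\beta]$. Hence the first path stays weakly to the left of the directed line $ac$, and the second stays weakly to the right of the directed line $bc$. The interior of the triangle $abc$ therefore avoids the boundary of $F$. It meets $F$ near the midpoint of $ab$, so it lies in $F$. This proves (i).

If (ii) failed, both paths would pass through $c$ and leave it in different directions. There would then be two shortest paths from $c$ to $o$.
\end{proof}

Put $C:=30000$. For an interior point $a$ and a value $A>0$, let $\Gamma(a,A)$ be the rectangle centered at $a$ with sides of length $2C|u(a)|$ parallel to $u(a)$ and sides of length $2CA/|u(a)|$ perpendicular to it. Its area is $4C^2A$. In formulas, with $u=u(a)$,
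\[
    \Gamma(a,A) ~=~ \bigl\{p\in\RR^2 \bigm| |\langle u,p-a\rangle|\le C|u|^2,\ \ |\det(u,p-a)|\le CA\bigr\}.
\]

\begin{theorem}
\label{thm:prob}
Let $P$ have unit area, let $K\subseteq P$ be a convex body of area $A^*$, and let $A\ge A^*$. For a random point $a$ of $P$,
\[
    \Pr[K\subseteq\Gamma(a,A)] ~\ge~ A^*/300 .
\]
\end{theorem}
\begin{proof}
We show that $u(a)$ is neither too long nor too short for a constant fraction of the points $a\in K$.

Rotate the plane so that a diameter of $K$, of length $w$, is horizontal. The axis-parallel bounding box of $K$ then has width $w$ and some height $h$. The diameter forms two triangles with a highest and a lowest point of $K$, of total area $wh/2$. One of them has height at least $h/2$, and so contains an axis-parallel rectangle of size $w/2\times h/4$.

Rescale the two axes so that $w=6$ and $h=12$, and apply the same map to $P$ and to all points $v(a)$. Lemma~\ref{le:triangle} remains valid, since its statement is affinely invariant. Now
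\[
    36~\le~\area(K)~\le~72,
\]
every triangle in $P$ has area at most $72$, and $K$ contains an axis-parallel $3\times3$ square. Let $Q$ be the open unit square in its middle, and write $u(a)=(u_x(a),u_y(a))$. We discard from $Q$ the three sets
\[
    B_1:\ |u_y(a)|>600,\qquad
    B_2:\ |u_x(a)|>600,\qquad
    B_3:\ |u_x(a)|<1/5000 .
\]
They are measurable by (F2). The point $v(a)$ is on the boundary of $P$, so it is not interior to the $3\times3$ square. Therefore $|u_y(a)|\ge1$ for all $a\in B_3$.

Consider points $a,b$ at distance $d>0$ on a horizontal line, either both in $B_1$ or both in $B_3$. Neither $u(a)$ nor $u(b)$ is horizontal, so Lemma~\ref{le:triangle} gives a triangle $abc\subseteq P$. Its height $t$ over $ab$ satisfies $dt\le144$.
\begin{itemize}
    \item If $a,b\in B_1$, then $t>600$, because the triangle contains $v(a)$ or $v(b)$. Thus $d\le 144/600=0.24$.
    \item If $a,b\in B_3$, then each of the sides $ac$ and $bc$ has horizontal extent at most $t/5000$, so $d\le t/2500$. Thus $d^2\le144/2500$, and again $d\le0.24$.
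\end{itemize}
By Fubini's theorem, $B_1$ and $B_3$ each have area at most $0.24$. So does $B_2$, by the argument for $B_1$ applied to vertical lines. The set $G:=Q\setminus(B_1\cup B_2\cup B_3)$ therefore has area at least $0.28\ge\area(K)/300$. For $a\in G$ and $p\in K$ we have
\[
    w~=~6~\le~C\,|u_x(a)|
    \quad\text{and}\quad
    |\det(u(a),p-a)|~\le~600\,(12+6)~\le~C\area(K).
\]

Scaling the axes does not affect the inequalities $\area(G)\ge\area(K)/300$, $w\le C|u_x(a)|$ and $|\det(u(a),p-a)|\le C\area(K)$, so we may undo the scaling. Then $w$ is the diameter of $K$, and for all $a\in G$ and $p\in K$ we get $|p-a|\le C|u(a)|$ and $|\det(u(a),p-a)|\le CA$. Hence $K\subseteq\Gamma(a,A)$ whenever $a\in G$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

We now state the algorithm and then bound its running time and its probability of failure.

\subsection{Description}

The input consists of $P$ and $\eps,\delta\in(0,1)$. After scaling, we may assume that $P$ has unit area.

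\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
\textbf{Algorithm} {\sc PathPotato}
\begin{tabbing}
9.~~\=\quad~\=\quad~\=\kill
1.\>build the shortest path map (F2) and the query structure (F3);\\
2.\>$m\leftarrow\lceil 43C/\sqrt\eps\,\rceil$; \ $\mathit{best}\leftarrow$ any triangle of the map;\\
3.\>\textbf{repeat} $\lceil600\ln(1/\delta)\rceil$ times\\
4.\>\>\textbf{for} $i=1,\dots,2n$ \textbf{do}\\
5.\>\>\>draw a random point $a\in P$;\\
6.\>\>\>draw sets $S$ and $R$ of $m^2$ and $m^3$ random points in $\Gamma(a,4/i)$;\\
7.\>\>\>replace $\mathit{best}$ by $\varphi(R\cup S,S)$ if the latter has larger area;\\
8.\>\textbf{return} $\mathit{best}$.
\end{tabbing}
\end{minipage}}
\end{center}

In line 5 we pick a triangle of the map with probability equal to its area, by binary search in the prefix sums of the areas, and draw $a$ in that triangle. This costs $O(\log n)$ time, and the label of the triangle is $v(a)$. We call one execution of lines 5--7 a \DEF{trial}.

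\subsection{Analysis}

\begin{lemma}[Running time]
\label{le:time}
{\sc PathPotato} runs in time $O(n(\eps^{-3}\log n+\eps^{-4})\log(1/\delta))$.
\end{lemma}
\begin{proof}
The preprocessing takes $O(n\log n)$ time, and there are $O(n\log(1/\delta))$ trials. By Lemma~\ref{le:phi} with $|X|\le 2m^3$ and $|S|=m^2$, a trial takes time $O(m^6\log n+m^8)=O(\eps^{-3}\log n+\eps^{-4})$.
\end{proof}

\begin{lemma}[Success of one repetition]
\label{le:success}
With probability at least $1-e^{-1/600}$, one execution of lines 4--7 finds a polygon of area at least $(1-\eps)A^*$.
\end{lemma}
\begin{proof}
Fix a convex body $K\subseteq P$ of area $A^*$, and put $k:=\lceil1/A^*\rceil$. Since $P$ is a union of $n-2$ triangles, we have $1/n\le A^*\le1$. Thus $k\le n$ and $1/A^*\le k\le2/A^*$.

Consider one of the $k$ trials with $k<i\le2k$. It has $A^*\le4/i\le4A^*$. So its rectangle has area at most $16C^2A^*$ and, by Theorem~\ref{thm:prob}, contains $K$ with probability at least $A^*/300$. For any $a$ for which it does, the polygon $K'$ of Lemma~\ref{le:missed} satisfies
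\[
    \EE[\area(K\setminus K')] ~\le~ \frac{57\cdot16\,C^2A^*}{m^2}
    ~\le~ \frac{912}{43^2}\,\eps A^* ~\le~ \frac{\eps A^*}{2}.
\]
By Markov's inequality, $\area(K')\ge(1-\eps)A^*$ with probability at least $1/2$. In that case $\varphi(R\cup S,S)$ is at least as large, because $K'$ lies in $P$, has its vertices in $R\cup S$, and has its lowest vertex in $S$.

Each of these $k$ independent trials therefore succeeds with probability at least $A^*/600$. All of them fail with probability at most $(1-A^*/600)^k\le e^{-1/600}$.
\end{proof}

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given a simple polygon $P$ with $n$ vertices and $\eps,\delta\in(0,1)$, runs in time
\[
    O\bigl(n(\eps^{-3}\log n+\eps^{-4})\log(1/\delta)\bigr)
\]
and returns a convex polygon contained in $P$. The area of this polygon is at least $(1-\eps)A^*$ with probability at least $1-\delta$.
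\end{theorem}
\begin{proof}
The variable $\mathit{best}$ in {\sc PathPotato} always holds a convex polygon in $P$, and Lemma~\ref{le:time} gives the time bound. By Lemma~\ref{le:success}, the probability that all $\lceil600\ln(1/\delta)\rceil$ independent repetitions fail is at most $e^{-\ln(1/\delta)}=\delta$.
\end{proof}

\section{Conclusions}

The theorem of Cabello et al.\ follows from one property of shortest paths, Lemma~\ref{le:triangle}, together with elementary sampling arguments. Our constants were chosen to be easy to check and are far too large for practical use. We have bypassed the visibility bounds of~\cite{CCKSV,BJVW} rather than reproved them, and we have not treated the perimeter variant of~\cite{CCKSV}. Two questions raised in~\cite{CCKSV} are not settled by our argument:
\begin{itemize}
    \item Can near-linear time be achieved deterministically? Both of our stages are randomized.
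    \item Can subquadratic time be achieved when $P$ has many holes? Lemmas~\ref{le:phi} and~\ref{le:triangle} both need $P$ to be simple.
\end{itemize}

\end{document}
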